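\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ES}{\mathrm E}
\newcommand{\PS}{\mathrm P}
\newcommand{\hP}{\widehat{\mathrm P}}
\newcommand{\hE}{\widehat{\mathrm E}}
\newcommand{\re}{\mathrm e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\beta@}{}
\newcommand{\ceta}{\bar\eta}

\begin{document}

\title{Intermittency under symmetric exclusion:\\
the dichotomy between dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
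\maketitle

\begin{abstract}
We study the parabolic Anderson equation $\partial u/\partial t=\kappa\Delta u+\xi u$ on $\Z^d$, where $\xi$ is simple symmetric exclusion in Bernoulli equilibrium. G\"artner, den Hollander and Maillard showed that in $d\geq4$ the annealed Lyapunov exponents $\lambda_p(\kappa)$ all have the same expansion to order $1/\kappa$ as $\kappa\to\infty$. They conjectured that these exponents never merge in $d=3$, and merge at finite values of $\kappa$ in $d\geq4$.

We determine in which dimensions merging occurs. In $d=3$ and $d=4$ we prove that $\lambda_1(\kappa)<\lambda_2(\kappa)<\cdots$ for every $\kappa$. This confirms the first conjecture and disproves the second in $d=4$. In $d\geq5$ we prove that, for each $p$, the equality $\lambda_p(\kappa)=\lambda_1(\kappa)$ holds exactly for large $\kappa$, and that the $p$-th moment of $u$ then stays within a constant factor of the $p$-th power of the first moment.
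\end{abstract}

\section{Introduction and main results}

\subsection{Model}

Let $u$ be the solution of the parabolic Anderson equation
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\xi_t(x)u(x,t),
\qquad u(\cdot,0)\equiv1,\qquad x\in\Z^d,\ t\geq0.
\end{equation}
Here $\kappa\geq0$ and $\Delta f(x)=\sum_e[f(x+e)-f(x)]$, with $e$ running over the $2d$ unit vectors. The field $u$ models a reactant that diffuses, and that multiplies wherever a catalyst $\xi$ is present.

We take for $\xi$ \emph{simple symmetric exclusion}, the Markov process on $\Omega=\{0,1\}^{\Z^d}$ with generator
\begin{equation}\label{gen}
Lf=\frac1{2d}\sum_b\nabla_bf,\qquad \nabla_bf(\eta)=f(\eta^b)-f(\eta).
\end{equation}
The sum is over the unoriented nearest-neighbor bonds $b=\{y,y'\}$, and $\eta^b$ is $\eta$ with the states at $y$ and $y'$ exchanged. We write $\E_\eta$ for expectation given $\xi_0=\eta$. In \eqref{pam} the process starts from the Bernoulli product measure $\nu$ with density $\rho\in(0,1)$, which is reversible. The corresponding expectation is $\E_\nu$.

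\subsection{Lyapunov exponents and earlier results}\label{S1.2}

Let $X$ be the random walk with generator $\kappa\Delta$ started at $0$, with law $\PS_0$. The Feynman-Kac formula and reversibility give
\begin{equation}\label{FK}
\E_\nu\big(u(0,t)^p\big)=\E_\nu\,\ES_0^{\otimes p}
\Big(\exp\Big[\sum_{i=1}^p\int_0^t\xi_s\big(X_i(s)\big)\,ds\Big]\Big),\qquad p\in\N.
\end{equation}
The \emph{annealed Lyapunov exponents} are
\[
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\E_\nu\big(u(0,t)^p\big).
\]
The system is called \emph{$p$-intermittent} when $\lambda_p>\lambda_{p-1}$, and \emph{intermittent} when this holds for all $p\geq2$. Since $p\mapsto p\lambda_p$ is convex and vanishes at $0$, the exponents are non-decreasing in $p$, and $p$-intermittency implies $(p+1)$-intermittency.

Let $p_t(x,y)$ be the transition kernel of simple random walk with step rate $1$, and let $G(x,y)=\int_0^\infty p_t(x,y)\,dt$. G\"artner, den Hollander and Maillard \cite{GHM07} proved that $\lambda_p(\kappa)$ exists and is continuous and non-increasing in $\kappa$. It equals $1$ in $d=1,2$. In $d\geq3$ it lies in $(\rho,1)$, and the system is intermittent at $\kappa=0$. Their main theorem is
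\begin{equation}\label{old}
\lim_{\kappa\to\infty}2d\kappa\,[\lambda_p(\kappa)-\rho]=\rho(1-\rho)\,G(0,0),
\qquad d\geq4,\ p\in\N.
\end{equation}
In \cite{GHM09} they showed that in $d=3$ the limit contains an extra term proportional to $p^2$. Thus in $d=3$ there is intermittency both for small and for large $\kappa$.

These results do not cover intermediate $\kappa$, and \eqref{old} does not tell whether the exponents in $d\geq4$ are equal or merely close. The following was conjectured in \cite[Section 1.4]{GHM07} and again in \cite{GHMs}.
\begin{itemize}
\item[(C1)] If $d=3$, then intermittency holds for every $\kappa$.
\item[(C2)] If $d\geq4$, then $p$-intermittency holds precisely for $\kappa<\kappa_p$, where $0<\kappa_2<\kappa_3<\cdots$ are finite thresholds.
\end{itemize}
We are not aware of progress on either conjecture beyond \cite{GHM09}.

\subsection{Main theorems}

The first theorem shows that in dimensions three and four no amount of diffusion removes intermittency.

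\begin{theorem}\label{T1}
Let $d\in\{3,4\}$, $\rho\in(0,1)$ and $\kappa\in[0,\infty)$. Then $p\mapsto\lambda_p(\kappa)$ is strictly increasing.
\end{theorem}

The second theorem shows that from dimension five onwards the agreement in \eqref{old} becomes exact at a finite value of $\kappa$.

\begin{theorem}\label{T2}
Let $d\geq5$, $\rho\in(0,1)$ and $p\in\N\setminus\{1\}$. There are $\kappa_p^*,C_p<\infty$, depending only on $d,\rho,p$, such that
\[
C_p^{-1}\leq \re^{-p\lambda_1(\kappa)t}\,\E_\nu\big(u(0,t)^p\big)\leq C_p
\qquad\text{for all }\kappa\geq\kappa_p^*,\ t\geq0.
\]
In particular, $\lambda_1(\kappa)=\dots=\lambda_p(\kappa)$ for all $\kappa\geq\kappa_p^*$.
\end{theorem}

The third theorem is a simple complement, which shows that $\kappa_p^*$ must grow with $p$.

\begin{theorem}\label{T3}
Let $d\geq5$ and $\rho\in(0,1)$. There is a $c>0$ such that the system is $p$-intermittent whenever $p\geq2$ and $\kappa\leq c\,p^{2/(d-2)}$.
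\end{theorem}

\subsection{Discussion}

Theorem \ref{T1} proves (C1) and shows that \emph{(C2) is false in $d=4$}. In that dimension $\lambda_2-\lambda_1$ is always positive, although it is $o(1/\kappa)$ by \eqref{old}.

Theorems \ref{T2} and \ref{T3} establish the two phases predicted by (C2) in all remaining dimensions. They do not give all of (C2) there: we do not prove that for each $p$ the transition occurs at a single value of $\kappa$, nor that these values are distinct. We also give no quantitative lower bound on $\lambda_2-\lambda_1$ in $d=4$.

Equality of the exponents at large $\kappa$ is known in $d\geq3$ for white noise (Carmona and Molchanov \cite{CM}) and for finitely many catalyst particles (Castell, G\"un and Maillard \cite{CGM}). In both cases the common value is explicit. Here it is not, because already a single walk in \eqref{FK} interacts with its own past. The same is true for the Poisson field of random walks studied by G\"artner and den Hollander \cite{GH}. For a Poisson field of weak moving traps in $d\geq6$, Athreya, Drewitz and Sun \cite{ADS} used the summability of this self-interaction to prove an invariance principle for one annealed path. Their work is the closest precedent for Section \ref{S4.5}.

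Several of our tools are borrowed. In \cite{CGM}, $\lambda_2>\lambda_1$ is deduced from the existence of a principal eigenfunction for $p=1$; Lemma \ref{Ltwo} below is in the same spirit, but needs no eigenfunction. Section \ref{S3} uses a logarithmic test function as in Moser \cite{Mo} and a corrector as in Kipnis and Varadhan \cite{KV}. Section \ref{S4} follows the moment method for directed polymers (see Bolthausen \cite{Bo}). It relies on the strong Rayleigh property of exclusion, due to Borcea, Br\"and\'en and Liggett \cite{BBL}, on an inequality of Bobkov and Chistyakov \cite{BC}, and on arguments going back to Davies \cite{Da} and Khas'minskii \cite{Kh}.

\subsection{Heuristics behind Theorems \ref{T1} and \ref{T2}}

This section is not used in the proofs. In the Gaussian approximation of \cite[Section 1.5]{GHM07}, two walks at distance $\ell$ attract each other with a potential of order $\ell^{2-d}$. Keeping them at this distance costs $\kappa/\ell^2$. So attraction wins in $d=3$, and loses in $d\geq5$ when $\kappa$ is large. The same competition appears for polymers in spatially correlated noise (Lacoin \cite{La}).

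In $d=4$ the two terms scale alike, which seems to support (C2). However, each walk is surrounded by a cloud of excess catalyst, and the cloud slows it down. Giving the walk a small drift $v$ lowers its self-attraction per unit time by about
\[
\rho(1-\rho)\int_0^\infty\big[p_{(1+8\kappa)s}(0,0)-p_{(1+8\kappa)s}(0,vs)\big]\,ds
\ \asymp\ \kappa^{-3}|v|^2\log(1/|v|).
\]
As $v\to0$ this exceeds the entropic cost $|v|^2/4\kappa$. Hence the effective diffusion constant vanishes on large scales, and attraction wins in the end. The computation suggests that $-\log(\lambda_2-\lambda_1)$ is of order $\kappa^2$ in $d=4$.

\subsection{Outline}

Section \ref{S2} collects facts valid in all dimensions $d\geq3$ and proves Theorem \ref{T3}. Sections \ref{S3} and \ref{S4}, which are independent of each other, prove Theorems \ref{T1} and \ref{T2}. Each starts by reducing the theorem to three propositions.

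\section{Lyapunov exponents: general tools}\label{S2}

From now on $d\geq3$. We write $\mu(f)=\int f\,d\mu$ and
\[
\alpha=\rho(1-\rho),\qquad \ceta(y)=\eta(y)-\rho,\qquad (\tau_x\eta)(y)=\eta(x+y).
\]
Let $\eta^{y,i}$ be $\eta$ with the state at $y$ set to $i$. Put $\partial_yf(\eta)=f(\eta^{y,1})-f(\eta^{y,0})$, and $\partial_A=\prod_{y\in A}\partial_y$ for finite $A\subset\Z^d$. Let $\cC$ be the algebra of continuous functions on $\Omega$ with
\[
\|f\|_\cC=\|f\|_\infty+\sum_y\|\partial_yf\|_\infty<\infty.
\]
It lies in the domain of $L$, and \eqref{gen} holds on it \cite[Chapter I]{Li}. Constants $c,C\in(0,\infty)$ may change from line to line.

\subsection{A comparison between one walk and two walks}

Let $\cE(f)=\frac1{4d}\sum_b\nu((\nabla_bf)^2)$. For a function $F$ on $\Omega\times(\Z^d)^p$ with $\|F\|^2=\sum_x\nu(F(\cdot,x)^2)<\infty$, put
\[
\cQ_p(F)=\sum_{x}\Big[\sum_{i=1}^p\nu\big(\eta(x_i)F(\cdot,x)^2\big)-\cE\big(F(\cdot,x)\big)
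-\frac\kappa2\sum_{x'\sim x}\nu\big([F(\cdot,x')-F(\cdot,x)]^2\big)\Big],
\]
where $x'\sim x$ means that $x'$ is a neighbor of $x$ in $\Z^{dp}$. By \cite[Section 2.2]{GHM07},
\begin{equation}\label{RR}
p\lambda_p=\sup_{\|F\|=1}\cQ_p(F).
\end{equation}
For finitely supported $h\colon\Z^d\to\R$, let $\|h\|_{-1}^2=\sum_{x,y}h(x)G(x,y)h(y)$.

\begin{lemma}\label{Ltwo}
If $\|F\|<\infty$, $\cQ_1(F)>-\infty$ and $h$ is finitely supported, then
\[
\Big|\sum_{x,y}h(y)\,\nu\big(\ceta(y)F(\cdot,x)^2\big)\Big|^2
\leq4\,\|h\|_{-1}^2\,\|F\|^2\,\big[\lambda_2\|F\|^2-\cQ_1(F)\big].
\]
\end{lemma}

\begin{proof}
Let $g(\eta)=(\sum_xF(\eta,x)^2)^{1/2}$ and $F_2(\eta,x_1,x_2)=F(\eta,x_1)F(\eta,x_2)/g(\eta)$, with $0/0=0$. Then $\|F_2\|=\|F\|$, and the first and third terms of $\cQ_2(F_2)$ are twice those of $\cQ_1(F)$. For the second term, fix $\eta$ and $b$. Put $a=g(\eta)$ and $a'=g(\eta^b)$, and let $s$ be the cosine of the angle between $F(\eta,\cdot)$ and $F(\eta^b,\cdot)$ in $\ell^2(\Z^d)$. Then
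\[
\sum_x(\nabla_bF)^2=(a-a')^2+2aa'(1-s),\qquad
\sum_{x_1,x_2}(\nabla_bF_2)^2=(a-a')^2+2aa'(1-s^2).
\]
Since $1-s^2\leq2(1-s)$, we get $\cQ_2(F_2)\geq2\cQ_1(F)+\cE(g)$. By \eqref{RR},
\begin{equation}\label{Eg}
\cE(g)\leq2\big[\lambda_2\|F\|^2-\cQ_1(F)\big].
\end{equation}

Let $n(y)=\nu(\ceta(y)g^2)$. It tends to $0$ as $|y|\to\infty$, as is seen by approximating $g^2$ in $L^1(\nu)$ by local functions. For $b=\{y,y'\}$,
\[
|n(y)-n(y')|=\tfrac12\big|\nu\big([\eta(y)-\eta(y')]\nabla_b(g^2)\big)\big|
\leq\|F\|\,\nu\big((\nabla_bg)^2\big)^{1/2}.
\]
Hence $\frac1{2d}\sum_b[n(y)-n(y')]^2\leq2\|F\|^2\cE(g)$. Moreover,
\[
\Big|\sum_yh(y)n(y)\Big|^2\leq\|h\|_{-1}^2\,\frac1{2d}\sum_b[n(y)-n(y')]^2.
\]
For finitely supported $n$ this is the Cauchy-Schwarz inequality. For our $n$, apply it to $\operatorname{sgn}(n)(|n|-\delta)_+$ and let $\delta\downarrow0$. Now use \eqref{Eg}.
\end{proof}

\subsection{The catalyst seen from the walk}

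By a \emph{path} we mean a right-continuous $\Z^d$-valued function on a bounded time interval with finitely many jumps. In the graphical representation \cite[Chapter VIII]{Li}, the initial state at $y$ is carried along by a stirring particle. Given $t>0$ and paths $\gamma_1,\dots,\gamma_q$, let $\theta_y$ be the time this particle spends with $\gamma_i$ up to time $t$, summed over $i$. Then $\sum_y\theta_y=qt$, and
\begin{equation}\label{graph}
f(\eta)=\E_\eta\Big(\exp\Big[\sum_{i=1}^q\int_0^t\xi_s(\gamma_i(s))\,ds\Big]\Big)
\end{equation}
is the average of $\exp[\sum_y\theta_y\eta(y)]$ over the stirring. For finite $A$, with positive probability $\theta_y>0$ for all $y\in A$. Therefore $f$ is continuous and
\begin{equation}\label{pos}
f\geq1,\qquad \|f\|_\cC\leq(1+qt)\re^{qt},\qquad \partial_Af>0\ \text{ for all finite }A.
\end{equation}
These properties survive averaging over the paths.

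On $L^2(\nu)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, consider the self-adjoint operator
\[
Hf=Lf+\kappa\sum_e(f\circ\tau_e-f)+\eta(0)f.
\]
By the Feynman-Kac formula for the process $\tau_{X_t}\xi_t$, the function $\re^{tH}1$ is the average of \eqref{graph} with $q=1$ and $\gamma_1=X$. In particular, $(1,\re^{tH}1)=\E_\nu(u(0,t))$.

\begin{lemma}\label{LH}
We have $H\leq\lambda_1$. The functions $f_n=\re^{nH}1/\|\re^{nH}1\|$ belong to $\cC$, are strictly positive and increasing, and satisfy $\|(H-\lambda_1)f_n\|\to0$.
\end{lemma}

\begin{proof}
For bounded $f$ we have $(f,\re^{tH}f)\leq\|f\|_\infty^2(1,\re^{tH}1)$, so the spectral measure of $f$ lives on $(-\infty,\lambda_1]$. Such $f$ are dense, hence $H\leq\lambda_1$. The support of the spectral measure $\varsigma$ of $1$ has maximum $\lambda_1$. Therefore
\[
\|(H-\lambda_1)f_n\|^2=\int(s-\lambda_1)^2\re^{2ns}\varsigma(ds)\Big/\int\re^{2ns}\varsigma(ds)\to0.
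\]
The other claims follow from \eqref{pos}.
\end{proof}

\subsection{Large moments: proof of Theorem \ref{T3}}

Let $R\geq1$. Let $\theta(y)$ equal $\pi/2$ for $|y|\leq R$, equal $\arcsin\sqrt\rho$ for $|y|\geq2R$, and be affine in $|y|$ in between. Let $g\geq0$ be such that $g^2\nu$ is the product measure with densities $\sin^2\theta(y)$. For $b=\{y,y'\}$ we have $\nu((\nabla_bg)^2)=2\sin^2(\theta(y)-\theta(y'))$, so $\cE(g)\leq CR^{d-2}$.

Choose a unit vector $\varphi\in\ell^2(\Z^d)$ supported in $\{|x|\leq R\}$ with $-\sum_x\varphi\Delta\varphi\leq CR^{-2}$. The test function $g(\eta)\prod_i\varphi(x_i)$ in \eqref{RR} gives
\[
\lambda_p(\kappa)\geq1-C\kappa R^{-2}-CR^{d-2}/p.
\]
Recall that $\lambda_1(\kappa)\leq\lambda_1(0)<1$. Take $R=(ap)^{1/(d-2)}$ with $a>0$ small, and then take $c$ small. For $p\geq1/a$ and $\kappa\leq cp^{2/(d-2)}$ we obtain $\lambda_p>\lambda_1$, which implies $p$-intermittency. The finitely many remaining $p$ are covered by decreasing $c$, because the system is intermittent for small $\kappa$. \qed

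\section{Lyapunov exponents: dimensions three and four}\label{S3}

The case $\kappa=0$ of Theorem \ref{T1} is in \cite{GHM07}, so we fix $\kappa>0$. In this section constants may depend on $\kappa$.

\subsection{Proof of Theorem \ref{T1}}

Let $f_n$ be as in Lemma \ref{LH}. Since $\Omega$ is compact, $f_n^2\nu$ converges weakly along a subsequence to a probability measure $\mu_*$. Limits of $f_n$ are taken along this subsequence. One may think of $\mu_*$ as the law of the catalyst around a walk that contributes to the first moment. Our first proposition says that this walk carries a long-range cloud of catalyst.

\begin{proposition}\label{Pcloud}
The function $m(y)=\mu_*(\ceta(y))$ is non-negative, and
\[
\limsup_{\ell\to\infty}\ \ell^{-2}\sum_{|y|\leq\ell}m(y)>0.
\]
\end{proposition}

Call $\Phi\colon\Omega\times\Z^d\to\R$ \emph{admissible} if $\Phi(\cdot,x)\in\cC$ for all $x$ and $\sum_x\|\Phi(\cdot,x)\|_\cC^2<\infty$. For such $\Phi$ the function
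\[
\Gamma\Phi(\eta)=\sum_x\Big[\frac1{4d}\sum_b\big(\nabla_b\Phi(\eta,x)\big)^2
+\frac\kappa2\sum_e\big(\Phi(\tau_e\eta,x+e)-\Phi(\eta,x)\big)^2\Big]
\]
is continuous. For a probability measure $\mu$ on $\Omega$, put $\langle\Phi,\Phi'\rangle_\mu=\sum_x\mu(\Phi(\cdot,x)\Phi'(\cdot,x))$ and $\|\Phi\|_\mu^2=\langle\Phi,\Phi\rangle_\mu$. For finitely supported $h$, put
\[
S_h(\eta,x)=\sum_yh(x+y)\ceta(y),\qquad\text{so that}\qquad S_h(\tau_e\eta,x+e)=S_h(\eta,x).
\]
We call $\mu$ \emph{tame} if, for all admissible $\Phi$ and all finitely supported $h$,
\begin{equation}\label{tame}
|\langle\Phi,S_h\Phi\rangle_\mu|\leq2\,\|h\|_{-1}\,\|\Phi\|_\mu\,\mu(\Gamma\Phi)^{1/2}.
\end{equation}

\begin{proposition}\label{Ptame}
If $\lambda_2=\lambda_1$, then $\mu_*$ is tame.
\end{proposition}

\begin{proposition}\label{Pnocloud}
Let $d\in\{3,4\}$. If $\mu$ is tame and $\mu(\ceta(y))\geq0$ for all $y$, then
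\[
\lim_{\ell\to\infty}\ell^{-2}\sum_{|y|\leq\ell}\mu(\ceta(y))=0.
\]
\end{proposition}

Together these propositions rule out $\lambda_2=\lambda_1$ in $d=3,4$. Since $2$-intermittency implies intermittency, Theorem \ref{T1} follows. They are proved in Sections \ref{S3.2}--\ref{S3.4}.

\subsection{Proof of Proposition \ref{Pcloud}}\label{S3.2}

Write $f=f_n$, $r=(H-\lambda_1)f$ and $m_n(y)=\nu(f^2\ceta(y))$. On $\Omega\times\Z^d$ define
\[
f^i(\eta,y)=f(\eta^{y,i}),\qquad r^i(\eta,y)=r(\eta^{y,i}),\qquad v=1-f^0/f^1\in[0,1).
\]
Since $m_n(y)=\alpha\,\nu([(f^1)^2-(f^0)^2](\cdot,y))$ and $f^1\geq f^0$, we have
\begin{equation}\label{vm}
0\leq\nu\big([(f^1)^2v](\cdot,y)\big)\leq m_n(y)/\alpha,\qquad \nu\big(f^1(\cdot,y)^2\big)\leq1/\rho.
\end{equation}
In particular, $m\geq0$.

\medskip\noindent\underline{Step 1:} \emph{An equation for $v$.}
Let $\pi$ run over the transpositions of neighboring sites, with rate $c_\pi=1/2d$, and over the unit translations of $\Z^d$, with rate $c_\pi=\kappa$. Define $\pi\eta$ by $(\pi\eta)(\pi y)=\eta(y)$. For a function $g$ on $\Omega\times\Z^d$, put $g_\pi(\eta,y)=g(\pi\eta,\pi y)$. Evaluating $Hf=\lambda_1f+r$ at $\eta^{y,i}$ gives
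\[
\sum_\pi c_\pi(f^i_\pi-f^i)=\big(\lambda_1-\eta^{y,i}(0)\big)f^i+r^i.
\]
Multiply the equation for $i=0$ by $f^1$ and the one for $i=1$ by $f^0$, and subtract:
\[
\sum_\pi c_\pi f^1f^1_\pi(v-v_\pi)=1_{\{y=0\}}f^0f^1+f^1r^0-f^0r^1.
\]
Fix $R\geq2$ and $\varepsilon\in(0,1)$, and let
\[
w(y)=R^2(1+|y|)^{-d},\qquad \psi=\log_+\big(w/(v+\varepsilon)\big).
\]
The function $\psi$ is bounded and has finite support in $y$, both uniformly in $n$. Also $\psi(\cdot,0)\geq\log(R^2/2)$. Multiply the equation by $\psi$, integrate over $\eta$ and sum over $y$. Each $\pi$ preserves the product of $\nu$ and counting measure, and $c_{\pi^{-1}}=c_\pi$, so we may symmetrize. Using $f^0f^1\geq(f^0)^2$ and $\|r\|\to0$, we find as $n\to\infty$ that
\begin{equation}\label{flux}
\frac12\sum_{\pi,y}c_\pi\,\nu\Big(\big[f^1f^1_\pi(v-v_\pi)(\psi-\psi_\pi)\big](\cdot,y)\Big)
\geq\mu_*(\eta(0)=0)\log(R^2/2)-o(1).
\end{equation}

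\noindent\underline{Step 2:} \emph{An upper bound for the left-hand side.}
For $a,a',w,w'>0$ and $\delta=|\log(w/w')|$,
\[
(a-a')\big(\log_+(w/a)-\log_+(w'/a')\big)\leq\delta(\re^\delta-1)\min\{a,a',w\vee w'\}.
\]
To see this, assume that $a\geq a'$ and that the left-hand side is positive. Then $a<w$ and $a<\re^\delta a'$, and the second factor is at most $\delta$. The inequality follows.

We apply it with $a=v+\varepsilon$ and $a'=v_\pi+\varepsilon$. Here $\delta=0$ if $\pi y=y$, and $\delta\leq C/(1+|y|)$ otherwise. Since $2f^1f^1_\pi\leq(f^1)^2+(f^1_\pi)^2$, the integrand in \eqref{flux} is at most $C1_{\{\pi y\neq y\}}(\Xi+\Xi_\pi)$, where
\[
\Xi=(1+|y|)^{-2}(f^1)^2\min\{v+\varepsilon,w\}.
\]
The total rate of the $\pi$ that move $y$ is $1+2d\kappa$. By \eqref{vm}, the left-hand side of \eqref{flux} is therefore at most $C\sum_y(1+|y|)^{-2}\min\{m_n(y)+\varepsilon,w(y)\}$. Let $n\to\infty$ and then $\varepsilon\downarrow0$. The terms with $|y|>R$ sum to at most $C$, so
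\begin{equation}\label{logR}
\mu_*(\eta(0)=0)\log(R^2/2)\leq C+C\sum_{|y|\leq R}\frac{m(y)}{(1+|y|)^2},
\end{equation}
with $C$ independent of $R$.

\medskip\noindent\underline{Step 3:} \emph{Conclusion.}
Suppose that $\sum_{|y|\leq\ell}m(y)=o(\ell^2)$. Summing over dyadic shells shows that the right-hand side of \eqref{logR} is $o(\log R)$. Hence $\mu_*(\eta(0)=0)=0$. We show that this property spreads to all sites.

Fix $y$ and $e$, and put $P=1-\eta(y)$ and $f'=f\circ\tau_e$. Since $H-L$ is bounded, $\|Lf'\|=\|Lf\|\leq C$. Furthermore,
\[
P\,Lf(\eta)\geq L(Pf)(\eta)-\frac1{2d}\sum_{b\ni y}(Pf)(\eta^b),
\]
so $(Pf',Lf)\geq-C\|Pf\|$. Expand $(Pf',r)$ and drop the non-negative terms $\kappa(Pf',f\circ\tau_{e'})$ with $e'\neq e$. This gives
\[
\kappa\|Pf'\|^2\leq C\|Pf\|+\|r\|.
\]
In the limit, $\kappa\,\mu_*(\eta(y-e)=0)\leq C\mu_*(\eta(y)=0)^{1/2}$. By induction $m\equiv1-\rho$, which contradicts our assumption. \qed

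\subsection{Proof of Proposition \ref{Ptame}}

Let $\Phi$ be admissible, and apply Lemma \ref{Ltwo} to $F_n(\eta,x)=f_n(\tau_x\eta)\Phi(\tau_x\eta,x)$. By the shift invariance of $\nu$ and weak convergence,
\[
\|F_n\|\to\|\Phi\|_{\mu_*},\qquad
\sum_{x,y}h(y)\,\nu\big(\ceta(y)F_n(\cdot,x)^2\big)\to\langle\Phi,S_h\Phi\rangle_{\mu_*}.
\]
In $\cQ_1(F_n)$, change variables from $\eta$ to $\tau_x\eta$. To each squared increment apply
\[
(f'\Phi'-f\Phi)^2=(f'-f)(f'\Phi'^2-f\Phi^2)+ff'(\Phi'-\Phi)^2,
\]
where primes denote values after the jump, and then use $ff'\leq\frac12(f^2+f'^2)$. Summation by parts yields
\[
\lambda_1\|F_n\|^2-\cQ_1(F_n)\leq\Big(f_n\sum_x\Phi(\cdot,x)^2,(\lambda_1-H)f_n\Big)+\nu\big(f_n^2\,\Gamma\Phi\big).
\]
By Lemma \ref{LH} the right-hand side tends to $\mu_*(\Gamma\Phi)$. If $\lambda_2=\lambda_1$, then Lemma \ref{Ltwo} gives \eqref{tame} in the limit. \qed

\subsection{Proof of Proposition \ref{Pnocloud}}\label{S3.4}

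For $\ell\geq1$ and $x\in\R^d$, let $\varphi_\ell(x)=c_\ell\,\re^{-|x|/\ell}$, normalized so that $\sum_{x\in\Z^d}\varphi_\ell(x)^2=1$. Then
\begin{equation}\label{lip}
|\varphi_\ell(x+a)-\varphi_\ell(x+a')|\leq3\ell^{-1}|a-a'|\,\varphi_\ell(x),\qquad |a|,|a'|\leq\ell.
\end{equation}
In particular, $\Gamma\varphi_\ell\leq C\ell^{-2}$. For $g\in C_c^\infty(\R^d)$, put
\[
g_\ell(y)=\ell^{-2}g(y/\ell),\qquad Y_\ell(g)=\sum_x\varphi_\ell(x)^2S_{g_\ell}(\cdot,x)\in\cC.
\]
Taking $\Phi=\varphi_\ell$ in \eqref{tame}, we see that every tame $\mu$ satisfies
\begin{equation}\label{mean}
|\mu(Y_\ell(g))|\leq C\ell^{-1}\|g_\ell\|_{-1}.
\end{equation}

Fix $\zeta\in C_c^\infty(\R^d)$ with $\zeta\geq0$ and $\zeta=1$ on $\{|x|\leq2\}$. For $\mu$ as in the proposition we have $\mu(Y_\ell(\zeta))\geq c\,\ell^{-2}\sum_{|y|\leq\ell}\mu(\ceta(y))$. So it is enough to prove that
\begin{equation}\label{goal}
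\limsup_{\ell\to\infty}\mu(Y_\ell(\zeta))\leq0\qquad\text{for every tame }\mu.
\end{equation}
Since $G(x,y)\leq C(1+|x-y|)^{2-d}$, we have $\|\zeta_\ell\|_{-1}^2\leq C\ell^{d-2}$. By \eqref{mean}, $\mu(Y_\ell(\zeta))\leq C\ell^{d/2-2}$. This proves \eqref{goal} for $d=3$.

For the rest of the section $d=4$, where \eqref{mean} only gives a constant. We will improve the test function $\varphi_\ell(x)$ to $\varphi_\ell(x+\chi(\eta))$. The corrector $\chi$ is chosen so that $x+\chi(\eta)$ locates the cloud, and therefore hardly moves when the walk jumps.

\medskip\noindent\underline{Step 1:} \emph{Estimates on a single scale.}

\begin{lemma}\label{Lscale}
Let $\mu$ be tame, $g\in C_c^\infty(\R^4)$ and $\ell\geq1$. Then
\begin{gather}
\|Y_\ell(g)\|_{L^2(\mu)}\leq\|S_{g_\ell}\varphi_\ell\|_\mu\leq C\|g\|_{C^1},\label{L2}\\
\big\|\ell\,[Y_\ell(g)\circ\tau_e-Y_\ell(g)]+Y_\ell(e\cdot\nabla g)\big\|_{L^2(\mu)}\leq C\ell^{-1}\|g\|_{C^3},\label{shift}
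\end{gather}
where $C$ depends on $g$ only through the diameter of its support. Moreover,
\begin{equation}\label{bond}
|\nabla_bY_\ell(g)|\leq C_g\,\ell^{-3}\re^{-|y|/\ell},\qquad y\in b.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{L2} is Jensen's. For the second, let $\|g\|_{C^1}=1$ and $S=S_{g_\ell}$. Since $\|g_\ell\|_{-1}\leq C\ell$, \eqref{tame} gives
\[
|\langle\Phi,S\Phi\rangle_\mu|\leq N(\Phi)^2,\qquad N(\Phi)^2=C\|\Phi\|_\mu^2+\ell^2\mu(\Gamma\Phi).
\]
By polarization, $|\langle\Phi,S\Phi'\rangle_\mu|\leq N(\Phi)N(\Phi')$. Take $\Phi=S\varphi_\ell$ and $\Phi'=\varphi_\ell$, and put $a=\|S\varphi_\ell\|_\mu<\infty$. We have $\sum_b(\nabla_bS)^2\leq C\ell^{-2}$ and $S(\tau_e\eta,x+e)=S(\eta,x)$. With \eqref{lip} this gives $N(S\varphi_\ell)\leq C(1+a)$. Also $N(\varphi_\ell)\leq C$. Hence $a^2\leq C(1+a)$, which proves \eqref{L2}.

Next, $Y_\ell(g)\circ\tau_e=Y_\ell(g(\cdot-e/\ell))$. So \eqref{shift} is \eqref{L2} applied to $\ell[g(\cdot-e/\ell)-g]+e\cdot\nabla g$. Finally, for $b=\{y,y'\}$ we have $|\nabla_bY_\ell(g)|\leq\sum_x\varphi_\ell(x)^2|g_\ell(x+y)-g_\ell(x+y')|$, which gives \eqref{bond}.
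\end{proof}

\noindent\underline{Step 2:} \emph{Averaging over scales.}
Suppose that \eqref{goal} fails. Then there are $c>0$ and $\ell_k\geq1$ with $\ell_{k+1}\geq2\ell_k$ and $\mu(Y_{\ell_k}(\zeta))\geq c$. Write $\zeta^z=\zeta(\cdot-z)$. Let $\cG$ be the countable family consisting of the $\zeta^z$, $z\in\Q^4$, and their first partial derivatives. Put
\[
\bar Y_n(g)=\frac1n\sum_{k=n+1}^{2n}Y_{\ell_k}(g).
\]
By the Banach-Saks theorem, a bounded sequence in a Hilbert space has a subsequence whose Ces\`aro means converge in norm. Apply this in a weighted direct sum of copies of $L^2(\mu)$ indexed by $\cG$, using \eqref{L2}. After thinning out $(\ell_k)$, we obtain $\bar Y_n(g)\to Y(g)$ in $L^2(\mu)$ for all $g\in\cG$, with $\mu(Y(\zeta))\geq c$. The next lemma makes the limits deterministic.

\begin{lemma}\label{Lcond}
There are a tame measure $\mu'$ and numbers $a(g)$, $g\in\cG$, with $a(\zeta)>0$, such that along a subsequence $\bar Y_n(g)\to a(g)$ in $L^2(\mu')$ for all $g\in\cG$.
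\end{lemma}

\begin{proof}
Replacing $h$ by its real multiples, we see that a measure is tame if and only if it gives a non-negative integral to all the continuous functions
\[
W_{\Phi,h}=\Gamma\Phi+\sum_x\big(\|h\|_{-1}^2-S_h(\cdot,x)\big)\Phi(\cdot,x)^2.
\]
Let $Y=(Y(g))_{g\in\cG}$. Let $\Psi$ be a bounded Lipschitz function of finitely many coordinates, and put $\Psi_n=\Psi(\bar Y_n)\in\cC$. Then $\Psi_n\to\Psi(Y)$ in $L^2(\mu)$, and Lemma \ref{Lscale} gives
\[
\mu\Big(\sum_b(\nabla_b\Psi_n)^2+\sum_e(\Psi_n\circ\tau_e-\Psi_n)^2\Big)\to0.
\]
Since $\sum_x\|\Phi(\cdot,x)\|_\infty^2<\infty$, the product rule shows that $\mu(\Gamma(\Psi_n\Phi))\to\mu(\Psi(Y)^2\,\Gamma\Phi)$. Therefore
\[
\mu\big(\Psi(Y)^2W_{\Phi,h}\big)=\lim_{n\to\infty}\mu\big(W_{\Psi_n\Phi,h}\big)\geq0.
\]
As $\Psi$ is arbitrary, $\mu(W_{\Phi,h}\mid Y)\geq0$ almost surely. The set of all $W_{\Phi,h}$ is separable in the supremum norm, being a subset of $C(\Omega)$. Hence the regular conditional law $\mu(\cdot\mid Y=a)$ is tame for almost every $a$.

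Along a subsequence, $\mu([\bar Y_n(g)-Y(g)]^2\mid Y)\to0$ almost surely for all $g\in\cG$. Also $Y(\zeta)>0$ with positive probability. So we can take $\mu'=\mu(\cdot\mid Y=a)$ for a suitable $a$.
\end{proof}

From now on $n\to\infty$ along this subsequence, and Lemma \ref{Lscale} is applied to $\mu'$.

\medskip\noindent\underline{Step 3:} \emph{Construction of the corrector.}
For $\chi\colon\Omega\to\R^4$ with components in $\cC$, let
\[
\sigma(\chi)=\mu'\Big(\sum_b|\nabla_b\chi|^2+\sum_e|e+\chi\circ\tau_e-\chi|^2\Big).
\]

\begin{lemma}\label{Lcorr}
$\inf_\chi\sigma(\chi)=0$.
\end{lemma}

\begin{proof}
We first show that the vectors $a(\nabla\zeta^z)$, $z\in\Q^4$, span $\R^4$, where $a$ acts componentwise. Suppose that a unit vector $w$ is orthogonal to all of them. Let $U_n(z)=\mu'(\bar Y_n(\zeta^z))$ for $z\in\R^4$. By \eqref{L2}, the first and second derivatives of $U_n$ are bounded uniformly in $n$ and $z$. Since $w\cdot\nabla U_n\to0$ on $\Q^4$, the same holds on $\R^4$. Thus $U_n(jw)\to a(\zeta)$ for every $j\in\N$. On the other hand, $g=\sum_{j=1}^J\zeta^{jw}$ satisfies
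\[
\|g_\ell\|_{-1}^2\leq C\ell^2\sum_{i,j=1}^J(1+|i-j|)^{-2}\leq CJ\ell^2.
\]
By \eqref{mean}, $Ja(\zeta)\leq C\sqrt J$ for all $J$. This contradicts $a(\zeta)>0$.

Consequently there is a function $\mathbf g\colon\R^4\to\R^4$, whose components are finite linear combinations of the $\zeta^z$, such that $\bar Y_n(e\cdot\nabla\mathbf g)\to e$ in $L^2(\mu')$ for every $e$. Put
\[
\chi_n=\frac1n\sum_{k=n+1}^{2n}\ell_k\,Y_{\ell_k}(\mathbf g).
\]
By \eqref{shift}, $e+\chi_n\circ\tau_e-\chi_n\to0$ in $L^2(\mu')$. By \eqref{bond} and $\ell_{k+1}\geq2\ell_k$,
\[
\sum_b|\nabla_b\chi_n|^2
\leq\frac C{n^2}\sum_{n<k\leq k'\leq2n}\ell_k^{-2}\ell_{k'}^{-2}\sum_{y\in\Z^4}\re^{-|y|/\ell_k}
\leq\frac C{n^2}\sum_{n<k\leq k'\leq2n}\Big(\frac{\ell_k}{\ell_{k'}}\Big)^2\leq\frac Cn.
\]
Hence $\sigma(\chi_n)\to0$.
\end{proof}

\noindent\underline{Step 4:} \emph{Conclusion.}
Fix $\chi$, and for $\ell\geq1+\|\chi\|_\infty$ consider the admissible function $\Phi_\ell(\eta,x)=\varphi_\ell(x+\chi(\eta))$. By \eqref{lip},
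\[
\mu'(\Gamma\Phi_\ell)\leq C\ell^{-2}\sigma(\chi),\qquad
|\Phi_\ell^2-\varphi_\ell^2|\leq C\ell^{-1}\|\chi\|_\infty\,\varphi_\ell^2,
\]
with $C$ independent of $\chi$. The second bound and \eqref{L2} show that, as $\ell\to\infty$,
\[
\|\Phi_\ell\|_{\mu'}\to1,\qquad
\langle\Phi_\ell,S_{\zeta_\ell}\Phi_\ell\rangle_{\mu'}=\mu'(Y_\ell(\zeta))+o(1).
\]
Since $\mu'$ is tame and $\|\zeta_\ell\|_{-1}\leq C\ell$, we arrive at
\[
a(\zeta)\leq\limsup_{\ell\to\infty}\mu'(Y_\ell(\zeta))\leq C\sigma(\chi)^{1/2}.
\]
By Lemma \ref{Lcorr}, $a(\zeta)\leq0$, which contradicts Lemma \ref{Lcond}. This proves \eqref{goal}. \qed

\section{Lyapunov exponents: dimensions five and higher}\label{S4}

In this section $d\geq5$ and $p\geq2$. Constants may depend on $d,\rho,p$, but not on $\kappa$, on time or on the paths. We fix $\varepsilon=1/(80(d+1))$.

\subsection{Proof of Theorem \ref{T2}}

For paths $\gamma_1,\dots,\gamma_q$ on $[0,T]$ and $0\leq s\leq t\leq T$, let
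\[
Z_{s,t}(\gamma_1,\dots,\gamma_q)=\E_\nu\Big(\exp\Big[\sum_{i=1}^q\int_s^t\xi_v(\gamma_i(v))\,dv\Big]\Big).
\]
For one path, $Z_{s,t}(\gamma)$ depends only on the increments of $\gamma$ in $[s,t]$. We never compute this weight. We only bound how far it is from factorizing, first over time intervals and then over paths.

\begin{proposition}\label{Ptime}
Let $K=\exp[\alpha^{-1}\int_0^\infty v\,p_v(0,0)\,dv]<\infty$. For every path $\gamma$ and $0\leq t\leq T$,
\[
1\leq\frac{Z_{0,T}(\gamma)}{Z_{0,t}(\gamma)Z_{t,T}(\gamma)}
\leq\exp\Big[\frac1\alpha\int_0^tds\int_t^Tds'\,p_{s'-s}\big(\gamma(s),\gamma(s')\big)\Big]\leq K.
\]
\end{proposition}

For integers $k,j\geq0$ with $j2^k<T$, let $J_{k,j}=[(j-1)2^k,(j+1)2^k]\cap[0,T]$. Two paths $\gamma,\gamma'$ have a \emph{$(k,j)$-encounter} if the sets $\gamma(J_{k,j})$ and $\gamma'(J_{k,j})$ are within distance $r_k=2^{k(1/2+\varepsilon)}$. Let $N_k(\gamma,\gamma')$ be the number of such $j$, and put
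\[
N(\gamma,\gamma')=\sum_{k\geq0}2^{-k/20}N_k(\gamma,\gamma').
\]

\begin{proposition}\label{Ppaths}
For all paths $\gamma_1,\dots,\gamma_p$ on $[0,T]$,
\[
Z_{0,T}(\gamma_1,\dots,\gamma_p)\leq C\exp\Big[C\sum_{i<j}N(\gamma_i,\gamma_j)\Big]\prod_{i=1}^pZ_{0,T}(\gamma_i).
\]
\end{proposition}

Let $z_T=\E_\nu(u(0,T))=\ES_0(Z_{0,T}(X))$. The annealed law of one walk on $[0,T]$ is
\[
\hP_T(dX)=z_T^{-1}Z_{0,T}(X)\,\PS_0(dX).
\]

\begin{proposition}\label{Penc}
For every $A>0$ there are $\kappa_A,C_A<\infty$ such that $\hE_T^{\otimes2}(\re^{AN(X,X')})\leq C_A$ for all $\kappa\geq\kappa_A$ and $T>0$.
\end{proposition}

These propositions are proved in Sections \ref{S4.3}--\ref{S4.5}. We first deduce Theorem \ref{T2}. Proposition \ref{Ptime} gives $z_sz_t\leq z_{s+t}\leq Kz_sz_t$, and hence
\begin{equation}\label{zt}
K^{-1}\re^{\lambda_1t}\leq z_t\leq\re^{\lambda_1t}.
\end{equation}
By Jensen's inequality, \eqref{FK}, Proposition \ref{Ppaths} and H\"older's inequality,
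\[
z_T^p\leq\E_\nu\big(u(0,T)^p\big)\leq Cz_T^p\;\hE_T^{\otimes2}\Big(\exp\Big[C\tbinom p2N(X,X')\Big]\Big).
\]
The theorem follows from Proposition \ref{Penc} and \eqref{zt}. \qed

\subsection{Preparatory facts: the catalyst tilted along given paths}

Fix paths $\gamma_1,\dots,\gamma_q$ with $1\leq q\leq p$. Let $V_t(\eta)=\sum_i\eta(\gamma_i(t))$ and
\begin{equation}\label{ft}
f_t(\eta)=\E_\eta\Big(\exp\Big[\int_0^tV_{t-s}(\xi_s)\,ds\Big]\Big).
\end{equation}
Then $f_0=1$, and $\partial f_t/\partial t=(L+V_t)f_t$ between the jump times of the paths. By reversibility, $\nu(f_t)=Z_{0,t}(\gamma_1,\dots,\gamma_q)$. Let $\mu_t=f_t\nu/\nu(f_t)$. For $t>0$ and finite $A\subset\Z^d$, put
\[
\ceta_A=\prod_{y\in A}\ceta(y),\qquad c(A)=\mu_t(\ceta_A),\qquad m_t(y)=c(\{y\}).
\]
By \eqref{pos}, $c(A)=\alpha^{|A|}\nu(\partial_Af_t)/\nu(f_t)>0$. We abbreviate $A\cup\{y\}$ to $Ay$.

A real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A law $\mu$ on $\Omega$ is \emph{strongly Rayleigh} if $\mu(\prod_{y\in\Lambda}z_y^{\eta(y)})$ is stable for every finite $\Lambda$. We use the following facts; see \cite{BBL} and the survey \cite{Wa}.
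\begin{itemize}
\item[(F1)] Product measures are strongly Rayleigh. The property is preserved by symmetric exclusion \cite[Theorem 5.2]{BBL}, by tilting with a factor $\re^{a\eta(y)}$, and by weak limits.
\item[(F2)] A non-zero partial derivative of a stable polynomial is stable. If $Q$ is stable and affine in each variable, then $Q_{w_x}Q_{w_y}\geq Q\,Q_{w_xw_y}$ at all real points (Br\"and\'en \cite{Br}).
\item[(F3)] If all non-zero real linear combinations of two real polynomials in one variable have only real zeros, then the zeros of the two interlace (Hermite-Kakeya-Obreschkoff).
\end{itemize}
The key observation is that stability passes to the centered correlations $c(A)$.

\begin{lemma}\label{Lcoef}
For $y\notin A$, let $\delta_A(y)=m_t(y)-c(Ay)/c(A)$. Then
\[
0\leq\delta_A(y)\leq m_t(y),\qquad\sum_{y\notin A}\delta_A(y)\leq|A|,\qquad c(A)\leq\prod_{y\in A}m_t(y).
\]
\end{lemma}

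\begin{proof}
By (F1) and the Trotter product formula, $\mu_t$ is strongly Rayleigh. For finite $\Lambda$, consider
\[
Q(w)=\sum_{A\subset\Lambda}c(A)\prod_{y\in A}w_y=\mu_t\Big(\prod_{y\in\Lambda}\big(1+w_y\ceta(y)\big)\Big).
\]
We have $1+w\ceta(y)=(1-\rho w)z^{\eta(y)}$ with $z=(1+(1-\rho)w)/(1-\rho w)$. This M\"obius map has determinant $1$, so it preserves the upper half-plane. Hence $Q$ is stable, and so are its derivatives $Q^A=(\prod_{y\in A}\partial/\partial w_y)Q$.

Applying (F2) to $Q^A$ at $w=0$ gives $c(Ax)c(Ay)\geq c(A)c(Axy)$. Thus $c(Ay)/c(A)$ is non-increasing in $A$. This proves the first and third claims.

For the second claim, let $P_A(s)=Q^A(s,\dots,s)$ for $A\subset\Lambda$. This polynomial has degree $|\Lambda\setminus A|$, positive coefficients and only real zeros. For $s\in[-1,0]$,
\[
P_A(s)=\frac{\alpha^{|A|}}{\nu(f_t)}\,\nu\Big(\partial_Af_t\prod_{y\in\Lambda\setminus A}\big(1+s\ceta(y)\big)\Big)>0.
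\]
Therefore $P_A(s)=c(A)\prod_i(1+s\theta_i^A)$ with $1>\theta_1^A\geq\theta_2^A\geq\dots>0$. Comparing linear terms gives
\[
\Sigma(A):=\sum_i\theta_i^A=\sum_{y\in\Lambda\setminus A}c(Ay)/c(A).
\]
Let $x\in\Lambda\setminus A$ and $a\in\R$. Then $P_A(s)+aP_{Ax}(s)$ is the value of $Q^A$ with $w_x=s+a$ and all other variables equal to $s$, so it has only real zeros. By (F3), $\theta_i^{Ax}\geq\theta_{i+1}^A$. Hence $\Sigma(A)-\Sigma(Ax)\leq\theta_1^A<1$. Adding the points of $A$ one at a time, we get
\[
\sum_{y\in\Lambda\setminus A}\delta_A(y)\leq\Sigma(\emptyset)-\Sigma(A)\leq|A|.
\]
Finally let $\Lambda\uparrow\Z^d$.
\end{proof}

Below, $\|\cdot\|_a$ is the $\ell^a$-norm over sites or bonds, and $\nabla m(b)=|m(y)-m(y')|$ for $b=\{y,y'\}$. The exponents are chosen so that the estimates work down to $d=5$.

\begin{lemma}\label{Lprof}
We have
\begin{equation}\label{mbound}
m_t(y)\leq\sum_{i=1}^q\int_0^tp_{t-s}(\gamma_i(s),y)\,ds,
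\end{equation}
and $\|m_t\|_{13/7}+\|\nabla m_t\|_{13/10}\leq C$.
\end{lemma}

\begin{proof}
Let $C_t(x,y)$ be the covariance of $\eta(x)$ and $\eta(y)$ under $\mu_t$. Differentiating $\nu(f_t\ceta(y))/\nu(f_t)$ gives $\partial m_t/\partial t=\frac1{2d}\Delta m_t+\sum_iC_t(\gamma_i(t),\cdot)$, with $m_0=0$. Hence
\[
m_t(y)=\sum_{i=1}^q\int_0^tds\sum_zC_s(\gamma_i(s),z)\,p_{t-s}(z,y).
\]
For $z\neq x$ we have $C_s(x,z)=-m_s(x)\delta_{\{x\}}(z)\leq0$. Together with $C_s(x,x)\leq1$ this gives \eqref{mbound}. Lemma \ref{Lcoef} also gives $\|C_s(x,\cdot)\|_1\leq2$. Now use the standard bounds
\[
\|p_s(0,\cdot)\|_a\leq C(1+s)^{-\frac d2(1-\frac1a)},\qquad
\|\nabla p_s(0,\cdot)\|_a\leq C(1+s)^{-\frac12-\frac d2(1-\frac1a)}.
\]
For $a=13/7$ the first is at most $C(1+s)^{-15/13}$, and for $a=13/10$ the second is at most $C(1+s)^{-14/13}$. Both are integrable in $s$.
\end{proof}

\begin{lemma}\label{Lgrad}
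Let $D_t(b)=\|\nabla_bf_t\|_{L^{p+1}(\nu)}/\nu(f_t)$. Then
\[
\|f_t\|_{L^{p+1}(\nu)}\leq C\nu(f_t),\qquad D_t(b)\leq C\max_{y\in b}m_t(y),\qquad\|D_t\|_{13/10}\leq C.
\]
\end{lemma}

\begin{proof}
By the hypercontractivity of Bernoulli product measures \cite[Chapter 10]{OD}, there is a $B=B(p,\rho)$ such that
\[
\|F\|_{L^{p+1}(\nu)}^2\leq\sum_AB^{|A|}\,\nu(F\ceta_A)^2
\]
for all bounded $F$. Lemmas \ref{Lcoef} and \ref{Lprof} give
\begin{equation}\label{sumA}
\sum_A(1+|A|)B^{|A|}c(A)^2\leq\exp\big[2B\|m_t\|_2^2\big]\leq C.
\end{equation}
This proves the first claim.

Let $b=\{y,y'\}$. The coefficient $\nu(\ceta_{A'}\nabla_bf_t)/\nu(f_t)$ vanishes unless $A'=Ay$ or $A'=Ay'$ with $A\cap b=\emptyset$. In that case its modulus is
\[
|c(Ay)-c(Ay')|\leq c(A)\big[\nabla m_t(b)+\delta_A(y)+\delta_A(y')\big].
\]
Consequently,
\[
D_t(b)\leq C\big[\nabla m_t(b)+\omega(y)+\omega(y')\big],\qquad
\omega(y)^2=\sum_{A\not\ni y}B^{|A|}c(A)^2\delta_A(y)^2.
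\]
By Lemma \ref{Lcoef} and \eqref{sumA}, we have $\omega\leq Cm_t$ and $\sum_y\omega(y)^2/m_t(y)\leq C$. The former gives the second claim. The latter and H\"older's inequality give
\[
\|\omega\|_{13/10}\leq\|\omega/\sqrt{m_t}\|_2\,\|m_t\|_{13/7}^{1/2}\leq C.
\]
With Lemma \ref{Lprof}, this proves the third claim.
\end{proof}

\subsection{Proof of Proposition \ref{Ptime}}\label{S4.3}

We may assume that $0<t<T$. Let $f$ be the function \eqref{ft} for $\gamma$ at time $t$. Let $\tilde f$ be the one for the reversed path $\gamma(T-\cdot)$ at time $T-t$. Denote their coefficients by $c,m$ and $\tilde c,\tilde m$. The Markov property and reversibility give $Z_{0,T}(\gamma)=\nu(f\tilde f)$. By Parseval's identity and Lemma \ref{Lcoef},
\[
1\leq\frac{\nu(f\tilde f)}{\nu(f)\nu(\tilde f)}=\sum_A\alpha^{-|A|}c(A)\tilde c(A)
\leq\exp\Big[\frac1\alpha\sum_ym(y)\tilde m(y)\Big].
\]
Insert \eqref{mbound} and use the Chapman-Kolmogorov equation. The bound by $K$ follows from $p_v(x,y)\leq p_v(0,0)$. \qed

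\subsection{Proof of Proposition \ref{Ppaths}}

\underline{Step 1:} \emph{Interpolation.}
Let $f_t^i$, $m_t^i$ and $D_t^i$ be the objects of the preceding lemmas for the single path $\gamma_i$. Let $g_t$ be the function \eqref{ft} at time $T-t$ for the $p$ reversed paths. Then $g_T=1$ and $-\partial g_t/\partial t=(L+\sum_i\eta(\gamma_i(t)))g_t$. Put
\[
\Theta(t)=\nu\Big(g_t\prod_{i=1}^pf_t^i\Big).
\]
We have $\Theta(0)=Z_{0,T}(\gamma_1,\dots,\gamma_p)$. By Lemma \ref{Lgrad}, $\Theta(T)\leq C\prod_iZ_{0,T}(\gamma_i)$.

In the derivative the potentials cancel. Since $L$ is symmetric,
\[
\Theta'(t)=-\frac1{2d}\sum_b\nu\Big(g_t\Big[\nabla_b\prod_if_t^i-\sum_i\nabla_bf_t^i\prod_{j\neq i}f_t^j\Big]\Big).
\]
By Taylor's formula, the square bracket is bounded in modulus by
\[
\sum_{i<j}|\nabla_bf_t^i|\,|\nabla_bf_t^j|\prod_{l\neq i,j}\big[f_t^l(\eta)+f_t^l(\eta^b)\big].
\]
Apply H\"older's inequality to the $p+1$ factors, and then Lemma \ref{Lgrad}. All of $g_t,f_t^1,\dots,f_t^p$ are positive and increasing, so the Harris inequality gives $\nu(g_t)\prod_i\nu(f_t^i)\leq\Theta(t)$. We obtain
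\begin{equation}\label{dTheta}
|\Theta'(t)|\leq C\,\Theta(t)\sum_{i<j}\sum_bD_t^i(b)D_t^j(b).
\end{equation}

\noindent\underline{Step 2:} \emph{Counting encounters.}
Fix $i<j$. By Lemma \ref{Lgrad},
\begin{equation}\label{DD}
\sum_bD_t^iD_t^j\leq\sup_b\big(D_t^i\wedge D_t^j\big)^{7/10}\sum_b\big(D_t^i\vee D_t^j\big)^{13/10}
\leq C\sup_b\big(D_t^i\wedge D_t^j\big)^{7/10}\leq C.
\end{equation}
Call $t$ \emph{$k$-close} if the ranges of $\gamma_i$ and $\gamma_j$ over $[t-2^k,t]\cap[0,T]$ are within distance $r_k$. Suppose that $t$ is not $k$-close. Then every bond $b$ is at distance at least $r_k/2-1$ from one of the two ranges, say the first. By \eqref{mbound} and the usual tail bound for random walk, for $y\in b$,
\[
m_t^i(y)\leq\int_{2^k}^\infty p_s(0,0)\,ds+2^k\sup_{s\leq2^k}\sum_{|z|\geq r_k/2-1}p_s(0,z)\leq C2^{-3k/2}.
\]
So the left-hand side of \eqref{DD} is at most $C2^{-21k/20}$. Considering the smallest $k$ for which $t$ is $k$-close, we find for every $t$ that
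\[
\sum_bD_t^iD_t^j\leq C\sum_{k\geq0}2^{-21k/20}\,1\{t\text{ is }k\text{-close}\}.
\]
If some $t\in[l2^k,(l+1)2^k)$ with $t<T$ is $k$-close, then there is a $(k,l)$-encounter. The $k$-close times thus have measure at most $2^kN_k(\gamma_i,\gamma_j)$. Hence $\int_0^T\sum_bD_t^iD_t^j\,dt\leq CN(\gamma_i,\gamma_j)$. Integrating \eqref{dTheta} completes the proof. \qed

\subsection{Proof of Proposition \ref{Penc}}\label{S4.5}

We identify a piece of a path with its increments. Proposition \ref{Ptime} and the bounds $1\leq Z_{0,t}\leq\re^t$ have three consequences.
\begin{itemize}
\item[(a)] If $[0,T]$ is cut into intervals of lengths $t_1,\dots,t_n$, then $\hP_T\leq K^{n-1}\,\hP_{t_1}\otimes\dots\otimes\hP_{t_n}$.
\item[(b)] Under $\hP_T$, given the path up to time $s$, the law of the remaining piece is at most $K\hP_{T-s}$.
\item[(c)] $\hP_t\leq\re^t\,\PS_0$.
\end{itemize}
The proof rests on two lemmas, which say that the annealed walk is diffusive up to a small power of time.

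\begin{lemma}\label{Lmom}
For $\kappa\geq1$ and $t\geq1$, $\hE_t(\max_{s\leq t}|X_s|^d)\leq C\kappa^{d/2}t^{d/2+\varepsilon}$.
\end{lemma}

\begin{lemma}\label{Lspread}
Let $M(t)=\max_y\hP_t(X_t=y)$. There is a $\kappa_0\geq1$ such that $M(t)\leq C\kappa^{-d/2}t^{-d/2+\varepsilon}$ for $\kappa\geq\kappa_0$ and $t\geq1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Penc}]
Let $\kappa\geq\kappa_0$, and let $(\cF_s)$ be the filtration of $(X,X')$. Fix $k$ and put $\tau=2^k$. Let $E_j$ be the event of a $(k,j)$-encounter, with $E_j=\emptyset$ when $j\tau\geq T$. Then $E_j\in\cF_{(j+1)\tau}$.

Let $j\geq-1$ and $i\geq1$ with $(j+2+i)\tau<T$. Cut the time after $(j+1)\tau$ into a gap of length $i\tau$, the window $J_{k,j+2+i}$, and the rest. By (a) and (b), given $\cF_{(j+1)\tau}$ we may treat the six pieces of $X$ and $X'$ as independent, at the cost of a factor $K^6$. Let $R$ and $R'$ be the ranges of the two window pieces, and let $B_k$ be the lattice ball of radius $r_k$. Given all the other pieces, $E_{j+2+i}$ requires the displacement of $X$ over the gap to lie in a fixed translate of $R'-R+B_k$. So, with $\mathbf E$ denoting expectation for the independent pieces, Lemma \ref{Lspread} gives
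\[
\sum_{i\geq1}\hP_T^{\otimes2}\big(E_{j+2+i}\mid\cF_{(j+1)\tau}\big)
\leq C\kappa^{-d/2}\tau^{-d/2+\varepsilon}\sup\mathbf E|R'-R+B_k|=:\beta_k.
\]
The supremum is over the possible window lengths, which lie in $[\tau,2\tau]$.

By Lemma \ref{Lmom}, the expectation is at most $C\kappa^{d/2}\tau^{d/2+d\varepsilon}$. It is also at most $|B_k|\,\mathbf E|R|\,\mathbf E|R'|\leq C(k)\kappa^2$, by (c) and a count of the jumps. Since $(d+1)\varepsilon=1/80$,
\begin{equation}\label{betak}
\beta_k\leq\min\big\{C2^{k/80},\ C(k)\kappa^{2-d/2}\big\}.
\end{equation}

Split $N_k=N_k^0+N_k^1+N_k^2$ according to the residue of $j$ modulo $3$. For $a>0$, expand $\re^{aN_k^l}=\prod_{j\equiv l}(1+(\re^a-1)1_{E_j})$ and condition successively. The sum over the smallest index contributes at most $1+\beta_k$, and the sum over each later index at most $\beta_k$. Thus, if $(\re^a-1)\beta_k\leq\frac12$, then
\begin{equation}\label{khas}
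\hE_T^{\otimes2}\big(\re^{aN_k^l}\big)\leq1+\sum_{n\geq1}(\re^a-1)^n(1+\beta_k)\beta_k^{n-1}\leq2\re^a.
\end{equation}

Choose $c_0$ such that $3c_0\sum_{k\geq0}2^{-k/40}=1$, and put $a_k=A2^{-k/40}/c_0$. By convexity,
\[
\re^{AN}\leq\sum_{k\geq0}\sum_{l=0}^2c_02^{-k/40}\,\re^{a_kN_k^l}.
\]
The first bound in \eqref{betak} gives $(\re^{a_k}-1)\beta_k\leq\frac12$ for all $k\geq k_0(A)$, uniformly in $\kappa\geq\kappa_0$. Since $d\geq5$, the second bound gives the same for $k<k_0(A)$ once $\kappa$ is large. By \eqref{khas}, $\hE_T^{\otimes2}(\re^{AN})\leq2\re^{a_0}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lmom}]
Fix a unit vector $e_1$ and $\theta\in\R$. By the Feynman-Kac formula,
\[
z_t\,\hE_t\big(\re^{\theta e_1\cdot X_t}\big)=(1,\re^{tH_\theta}1),\qquad
H_\theta f=Hf+\kappa\sum_e(\re^{\theta e_1\cdot e}-1)\,f\circ\tau_e.
\]
By Lemma \ref{LH}, the symmetric part of $H_\theta$ is at most $\lambda_1+2\kappa(\cosh\theta-1)$. With \eqref{zt} this gives
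\[
\hE_t\big(\re^{\theta e_1\cdot X_t}\big)\leq K\re^{2\kappa t(\cosh\theta-1)}.
\]
Take $\theta=\pm(\kappa t)^{-1/2}$ and put $a=d/\varepsilon$. We get $\hE_t(|X_t|^a)\leq C(\kappa t)^{a/2}$ for all $t\geq1$. By (a), $\hE_t(|X_i|^a)\leq C(\kappa t)^{a/2}$ for all integers $0\leq i\leq t$. By (a), (c) and Doob's inequality, the oscillation of $X$ over an interval of length at most $1$ has $a$-th moment at most $C\kappa^{a/2}$. Summing over $i$ gives
\[
\hE_t\Big(\max_{s\leq t}|X_s|^a\Big)\leq Ct(\kappa t)^{a/2}.
\]
Raise this to the power $d/a=\varepsilon$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lspread}]
We use the following inequality of Bobkov and Chistyakov \cite{BC}. If $n$ independent random vectors in $\R^d$ have densities bounded by $M$, then their sum has a density bounded by $(\re/n)^{d/2}M$.

Fix $n\geq3$, and choose $t_0\geq1$ with $\alpha^{-1}\int_{t_0}^\infty v\,p_v(0,0)\,dv\leq1/n$. Let $t\geq t_0$. Below, $o(1)$ refers to $\kappa\to\infty$ with $n$ fixed, and is uniform in $t$. Let $\mathbf P$ be the law of a path on $[0,nt+1]$ made of independent pieces: first $n$ pieces with law $\hP_t$, then one piece of length $1$ with law $\PS_0$. By Proposition \ref{Ptime} and $z_{nt+1}\geq z_t^n$,
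\[
\frac{d\hP_{nt+1}}{d\mathbf P}\leq\re K\exp\Big[\sum_{i=1}^{n-1}I_i\Big],\qquad
I_i=\frac1\alpha\int_0^{it}ds\int_{it}^{nt}ds'\,p_{s'-s}(X_s,X_{s'})\leq\log K.
\]
The part of $I_i$ with $s'-s>t_0$ is at most $1/n$. Let $A_i$ be the event that the remaining part exceeds $1/n$. Then
\begin{equation}\label{dens}
\frac{d\hP_{nt+1}}{d\mathbf P}\leq\re^3K+\re K^n\sum_{i=1}^{n-1}1_{A_i}.
\end{equation}

The event $A_i$ depends only on the increments in $[it-t_0,it+t_0]$. By (a), (c) and the Markov inequality,
\[
\mathbf P(A_i)\leq(K\re^{t_0})^2\,\frac n\alpha\int_0^{t_0}v\,p_{(1+2d\kappa)v}(0,0)\,dv=o(1).
\]
Since $n\geq3$, one of the $n$ long pieces is not involved in $A_i$. Conditioning on all the other pieces gives
\begin{equation}\label{bad}
\mathbf P(A_i,\,X_{nt+1}=y)\leq\mathbf P(A_i)M(t)=o(1)M(t).
\end{equation}

Next write $X_{nt+1}=X_{nt}+W$. Let $U$ be the componentwise integer part of a sum of $n$ independent uniform vectors on $[0,1)^d$, independent of $X$. Adding one such vector to the displacement of a long piece produces a density bounded by $M(t)$. So the inequality quoted above gives
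\[
\mathbf P(X_{nt}+W+U=y)\leq(\re/n)^{d/2}M(t).
\]
The variable $U$ is bounded and $W$ has law $p_{2d\kappa}(0,\cdot)$, so the laws of $W$ and $W+U$ are at $\ell^1$-distance $o(1)$. As $\max_x\mathbf P(X_{nt}=x)\leq M(t)$, it follows that
\begin{equation}\label{good}
\mathbf P(X_{nt+1}=y)\leq\big[(\re/n)^{d/2}+o(1)\big]M(t).
\end{equation}

Now choose $n$ so large that $2\re^3K(\re/n)^{d/2}\leq(2n)^{-d/2+\varepsilon}$, and then choose $\kappa_0$ large. By \eqref{dens}--\eqref{good},
\[
(nt+1)^{d/2-\varepsilon}M(nt+1)\leq t^{d/2-\varepsilon}M(t),\qquad t\geq t_0,\ \kappa\geq\kappa_0.
\]
Hence the supremum of $t^{d/2-\varepsilon}M(t)$ over $t\geq1$ equals the supremum over $1\leq t\leq nt_0+1$. On this interval (c) gives $M(t)\leq\re^tp_{2d\kappa t}(0,0)\leq C\kappa^{-d/2}$.
\end{proof}

\end{document}
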